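# Instability of Zero-Temperature Decoherence in Disordered Mesoscopic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a finite conductor with generic disorder can destroy electron coherence at $T=0$ only if it is fine-tuned, however strong its interactions or its coupling to an Ohmic environment. Assuming a conformally invariant low-energy limit, we derive an exact inequality: if $n$ channels lose any coherence at $T=0$, the dimensions $\Delta_j<1$ of the operators generated by elastic backscattering obey $\sum_j(1/\Delta_j-1)\ge n/3$. The probability that a sample stays in such a state down to temperature $T$ then falls at least as fast as $T^\alpha$, up to logarithms, with $\alpha\ge n/(n+3)\ge 1/4$ for any number of channels. At $T=0$ scattering is elastic with probability one.

---

Weak localization in a disordered metal comes from the interference of time-reversed electron paths. It is cut off at the time $\tau_\varphi$ after which an electron has left a record of its path in its surroundings. At low temperature this record is usually kept by the fluctuating electric field of the other electrons. The thermal part of that field gives $\tau_\varphi\propto T^{-2/3}$ in a wire [1].

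Measurements found instead that $\tau_\varphi$ levels off on cooling [2]. Golubev and Zaikin [3] attributed this to zero-point fluctuations of the field and obtained $1/\tau_\varphi\approx e^2v_F/\pi\sigma$ at $T=0$, where $1/\sigma$ is the resistance per unit length. Diagrammatic calculations later showed that the Pauli principle cancels this contribution [4,5].

Those calculations are expansions in the inverse conductance, so they leave room for a nonperturbative effect. Such effects exist. A two-channel Kondo impurity [6–8] and a metallic island with open contacts [9] both scatter inelastically at $T=0$.

Could a disordered conductor be driven into a state of this kind without fine-tuning? In these two examples a weak static perturbation restores coherence, but this was established by solving the models. For an interacting disordered sample no such solution is available.

In this paper we answer the question without solving the model. We derive two sum rules, one from charge conservation and one from the positivity of energy. Together they show that any zero-temperature decoherence, however small, makes the conductor unstable to elastic backscattering. The total exponent of the instability has a lower bound that is independent of the interaction, the environment and the number of channels.

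We consider a finite sample, such as a piece of disordered wire, attached to a noninteracting lead with $N$ channels, spin included. The interactions in the sample are arbitrary. It may contain local moments, and it may be coupled to transmission lines representing Ohmic impedances. The Nyquist noise of its own electrons and the Pauli principle are therefore included exactly. The electron number is conserved and the sample has a finite capacitance.

We make the assumption that is standard for such problems [6]: as $T\to0$ the sample acts on the lead as a unitary, conformally invariant boundary condition with a discrete spectrum of scaling dimensions. A degenerate ground state splits into sectors that can be treated separately. We may thus take the identity to be the only operator of dimension zero.

Set $\hbar=v_F=1$. The incoming fields $\psi_a(z)$ are analytic for $z=\tau+ix$ in the upper half-plane. The outgoing fields $\chi_b(w)$ are analytic in the lower half-plane, with $w=\bar z$ at a physical point. Both are free fields, normalized to $\langle\psi_a(z_1)\psi_b^\dagger(z_2)\rangle=\delta_{ab}/z_{12}$, where $z_{12}=z_1-z_2$. They are connected by

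$$\langle\chi_b(w)\psi_a^\dagger(z)\rangle=\frac{S_{ba}}{w-z}.\tag{1}$$

The matrix $S$ is the amplitude for an electron to return while everything else is left in the ground state. Choose the outgoing channels so that $1-SS^\dagger$ is diagonal, with eigenvalues $q_b$. The boundary operators

$$\chi_b^\perp=\chi_b-\sum_aS_{ba}\psi_a\tag{2}$$

have dimension $1/2$, are mutually orthogonal, and have squared norms $q_b\ge0$. The number $q_b$ is the probability of decoherence in channel $b$. We denote by $n$ the number of channels with $q_b>0$.

If $n=0$, all the operators (2) vanish. Then $\chi=S\psi$ is an operator identity with $S$ unitary, and the electrons scatter exactly like free particles. A finite decoherence rate at $T=0$, as in Ref. [3], would instead give $n>0$ for every realization of disorder.

A static scatterer at distance $x$ from the sample couples to the operators

$$\psi_a^\dagger(z)\chi_b(\bar z)=\frac{S_{ba}}{2ix}+\sum_{j=1}^m(2x)^{\Delta_j-1}C^j_{ab}\,\Phi_j(\tau)+\dots\tag{3}$$

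Here the $\Phi_j$ are orthonormal Hermitian boundary operators with $0<\Delta_j<1$, that is, relevant ones. The dots stand for dimensions $h\ge1$. We let the $\Phi_j$ span just the relevant operators that occur in (3) and their adjoints. The matrices $C^j$ belonging to one dimension are then linearly independent over the reals. So far nothing prevents $m$ from being zero.

Both sum rules follow from one contour identity, a simple version of the conformal dispersion relations of Ref. [10]. Let $H(u)$ be real and analytic on the real axis and analytic in the strip $0<\mathrm{Im}\,u<2\pi$. Let it be continuous up to the upper edge, except at $u=2\pi i$, near which it is bounded. Define

$$\mathcal D(u)=H(u)-\mathrm{Re}\,H(u+2\pi i),\qquad f(u)=\frac{u}{e^u-1}.$$

Then

$$H^{(k)}(0)=\frac{(-1)^k}{2\pi^2}\int_{-\infty}^{\infty}du\,f^{(k)}(u)\,\mathcal D(u),\qquad k=1,2.\tag{4}$$

This requires $H=O(e^{p|\mathrm{Re}\,u|})$ with $p<1$. For $k=1$ it also requires that $H$ decay exponentially as $\mathrm{Re}\,u\to-\infty$.

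To prove (4), integrate $H\,\partial_u^k[(u-2\pi i)/(e^u-1)]$ around the strip, passing above $u=0$. The vertical sides do not contribute. On the upper edge the kernel equals $f^{(k)}(\mathrm{Re}\,u)$. On the lower edge it equals $f^{(k)}-2\pi i\,\partial_u^k(e^u-1)^{-1}$. The second term is imaginary on the real axis, so it adds to the real part of the integral only its half residue, $-2\pi^2(-1)^kH^{(k)}(0)$. Equating the real parts of the two edge integrals gives (4).

Both weights in (4) are positive. Indeed $f''=[\tfrac u2\coth\tfrac u2-1]/(2\sinh^2\tfrac u2)>0$, and since $f'(+\infty)=0$ we also have $-f'>0$. We shall need $f(0)=1$, $f'(0)=-1/2$, and

$$\int_0^\infty du\,f(u)e^{-su}=Z(1+s),\qquad Z(x)=\sum_{l=0}^\infty\frac1{(l+x)^2}.\tag{5}$$

The function $Z$ obeys $Z(x)=x^{-2}+Z(1+x)$ and $Z(x)+Z(1-x)=\pi^2/\sin^2\pi x$.

We apply (4) to four-point functions that contain a pair of operators and its adjoint. By unitarity, such a function has an expansion in powers of the cross ratio $y$ with nonnegative coefficients, apart from a simple prefactor. It can also be written as

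$$y^\lambda(1-y)^\mu\sum_hb_h\rho^h,\qquad b_h\ge0,\qquad \rho=\frac{y}{(1+\sqrt{1-y})^2}.\tag{6}$$

This series converges for $|\rho|<1$ [11], that is, for all $y\notin[1,\infty)$ on every sheet around $y=0$. With $y=e^{\pm u}$ this gives analyticity in the strip.

Equation (6) also gives boundedness near $u=2\pi i$. For $y\to1$ with $|y|\le1$, the quantities $1-|\rho|$ and $|1-\rho|$ are comparable. The modulus of (6) on any sheet is then at most a constant times its value at the positive $\rho$ of the same modulus. That value stays finite for the functions used below. For each of them, one expansion covers $\mathrm{Re}\,u\le0$ and another covers $\mathrm{Re}\,u\ge0$.

We begin with charge conservation. Fix an outgoing channel $b$ and define

$$G(y)=z_{12}w_{12}\sum_a\langle\chi_b^\dagger(w_1)\psi_a(z_1)\psi_a^\dagger(z_2)\chi_b(w_2)\rangle,\qquad y=\frac{(w_1-z_1)(z_2-w_2)}{(z_1-w_2)(w_1-z_2)}.\tag{7}$$

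At physical points $y=4x_1x_2/|z_1-\bar z_2|^2$. Inserting (3) and its adjoint, we obtain for $0<y<1$

$$G=\Big(\frac1y-1\Big)\Big[1-q_b+\sum_jc_{jb}\,y^{\Delta_j}+\sum_{h\ge1}A_hy^h\Big],\tag{8}$$

where $c_{jb}=\sum_a|C^j_{ab}|^2$ and $A_h\ge0$.

Interchanging $w_1$ and $w_2$ sends $y$ to $1/y$ and pairs $\psi_a^\dagger$ with $\chi_b^\dagger$. The sign from anticommuting the two outgoing fields cancels the sign change of $w_{12}$. Hence for $y>1$

$$G=(y-1)\sum_{h>0}A'_h\,y^{-h},\qquad A'_h\ge0.\tag{9}$$

There is no term with $h=0$, because this pair carries charge.

Near $y=1$ the function $G$ is analytic and is governed by the free-field expansions

$$\sum_a\psi_a(z_1)\psi_a^\dagger(z_2)=\frac N{z_{12}}-J(z)+z_{12}\Theta(z)+\dots,\qquad \chi_b^\dagger(w_1)\chi_b(w_2)=\frac1{w_{12}}+\bar J_b(w)+\dots\tag{10}$$

Here $z$ and $w$ are the midpoints. The operators $J$ and $\Theta$ are the particle and energy currents of the incoming electrons, and $\bar J_b$ is the outgoing current in channel $b$.

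A sample of finite capacitance stores no charge in the low-energy limit, so $J=\sum_b\bar J_b$ at the boundary. This fixes $\langle J(z)\bar J_b(w)\rangle=(z-w)^{-2}$. Since $1-y\simeq-z_{12}w_{12}/(z-w)^2$, we find

$$G=N+(1-y)+O\big((1-y)^2\big).\tag{11}$$

Now put $y=e^u$ and remove the terms that do not decay as $y\to0$:

$$H=G-\Big(\frac1y-1\Big)\Big[1-q_b+\sum_jc_{jb}\,y^{\Delta_j}\Big]-A_1 .$$

By (8) and (9), $H$ meets the growth conditions for $k=1$. By (11), $H'(0)=\sum_jc_{jb}-q_b$.

Each power $y^{\pm h}$ enters $\mathcal D$ multiplied by $2\sin^2\pi h$. Thus $\mathcal D\ge0$ for $u<0$, by (8). For $u>0$ the series (9) contributes a nonnegative amount, and the subtracted terms give

$$\mathcal D(u)\ge2\sum_jc_{jb}\sin^2(\pi\Delta_j)\,(1-e^{-u})\,e^{\Delta_ju}.$$

Equation (5) implies $\int_0^\infty(-f')e^{-su}du=1-sZ(1+s)$. Using this at $s=-\Delta_j$ and $s=1-\Delta_j$, we obtain from (4)

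$$\sum_jc_{jb}-q_b\ge\sum_jc_{jb}\,\frac{\sin^2\pi\Delta_j}{\pi^2}\Big[Z(1-\Delta_j)-\frac1{1-\Delta_j}\Big].$$

The reflection formula for $Z$ turns this into the first sum rule:

$$q_b\le\sum_jc_{jb}\,\frac{\sin^2\pi\Delta_j}{\pi^2}\Big[Z(\Delta_j)+\frac1{1-\Delta_j}\Big].\tag{12}$$

Decoherence in any channel therefore requires a relevant operator in (3).

We next bound how much a single operator can contribute to (12). Fix $j$, write $\Phi=\Phi_j$ and $\Delta=\Delta_j$, and consider the electron propagator in the state $|\Phi\rangle=\Phi(0)|0\rangle$:

$$\tilde H(u)=z_{12}\sum_a\langle\Phi|\psi_a(z_1)\psi_a^\dagger(z_2)|\Phi\rangle,\qquad \frac{z_1}{z_2}=e^u.\tag{13}$$

This function is even in $u$, since the map $z\to-1/z$ exchanges the two insertions of $\Phi$.

The three-point function of $\Theta$ has the form $\langle\Phi|\Theta(z)|\Phi\rangle=E/z^2$, so (10) gives $\tilde H=N+Eu^2+\dots$. For the total energy current the coefficient would be $\Delta$. The ratio $E/\Delta$ is thus the share of the energy of the excitation that is brought in by electrons. The rest is brought in by the environment and is nonnegative, so

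$$E\le\Delta.\tag{14}$$

For $u>0$ we insert a complete set of states of dimension $h>0$ between the two fermions:

$$\tilde H=2\sinh\frac u2\,\sum_hB_h\,e^{-\omega u},\qquad\omega=h-\Delta,\qquad B_h=\sum_a\big\|P_h\,\psi_a^\dagger(1)|\Phi\rangle\big\|^2 .\tag{15}$$

Here $P_h$ projects onto dimension $h$.

Suppose first that every $\omega$ is nonnegative. Then $\tilde H$ grows no faster than $e^{|u|/2}$, and (4) applies with $k=2$. For $u>0$ we have $\mathcal D=4\sinh\frac u2\sum_hB_h\cos^2(\pi\omega)e^{-\omega u}$. Equation (5) implies $\int_0^\infty f''e^{-su}du=s^2Z(1+s)-s+\frac12$. Using this at $s=\omega\mp\frac12$, we find

$$E=\sum_hB_h\,\beta(h-\Delta),\qquad\beta(\omega)=\frac{2\cos^2\pi\omega}{\pi^2}\Big[1-\omega Z\big(\tfrac12+\omega\big)\Big].\tag{16}$$

Moreover $\beta(\omega)\ge0$ for $\omega\ge0$, because it is the integral of a nonnegative function.

There may also be finitely many terms with $\omega<0$. For each one, subtract from $\tilde H$ the even entire function $4B_h\sinh\frac u2\sinh|\omega|u$. This replaces $\omega$ by $|\omega|$ in (15) and lowers the coefficient of $u^2$ by $2|\omega|B_h$. The term therefore contributes $B_h[\beta(|\omega|)+2|\omega|]$ to $E$. By the reflection formula this equals $B_h\beta(\omega)$. Hence (16) holds in general, and all its terms are nonnegative.

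We keep only the term $h=1/2$. The operators $(\chi_b^\perp)^\dagger/\sqrt{q_b}$ with $q_b>0$ create $n$ orthonormal states of this dimension. The product $\psi\psi^\dagger$ contains only integer dimensions, so $\langle\psi\psi^\dagger\Phi\rangle=0$. The overlaps of these states with $\psi_a^\dagger(1)|\Phi\rangle$ therefore have moduli $|C^j_{ab}|/\sqrt{q_b}$, and $B_{1/2}\ge\sum_{b:\,q_b>0}c_{jb}/q_b$. Combining (14) and (16) gives the second sum rule:

$$\frac{\sin^2\pi\Delta_j}{\pi^2}\Big[2+(2\Delta_j-1)Z(1-\Delta_j)\Big]\sum_{b:\,q_b>0}\frac{c_{jb}}{q_b}\le\Delta_j .\tag{17}$$

Now divide (12) by $q_b$, sum over the $n$ decohering channels, and use (17). The probabilities $q_b$, the coefficients $c_{jb}$ and the number $N$ all drop out. We obtain our main result,

$$\boxed{\;n\le\sum_{j=1}^m\frac{\Delta_j\big[Z(\Delta_j)+(1-\Delta_j)^{-1}\big]}{2+(2\Delta_j-1)Z(1-\Delta_j)}\le3\sum_{j=1}^m\Big(\frac1{\Delta_j}-1\Big).\;}\tag{18}$$

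To verify the second inequality, put $\delta=1-\Delta$. Each term of the first sum equals $(\delta/\Delta)X/Y$, where

$$X=\Delta^2[1+\delta Z(\Delta)],\qquad Y=\delta^2[2+(1-2\delta)Z(\delta)].$$

Convexity of $t^{-2}$ gives $x^{-2}\le Z(x)\le x^{-2}+(x+\frac12)^{-1}$. Together with $\delta\Delta\le\frac14$, this implies $X\le1-\Delta/2+\Delta^2$. For $\Delta\le\frac12$ we get $X\le1$ and $Y\ge(1+2\delta)^{-1}\ge\frac13$. For $\Delta\ge\frac12$ we get $X\le\frac32$ and $Y\ge\delta^2+\Delta^2\ge\frac12$. In both cases $Y>0$ and $X/Y\le3$.

The strength of the instability is measured by the sum of the relevant exponents, $\alpha=\sum_j(1-\Delta_j)$. Let $\Delta_{\min}$ be the smallest of the $\Delta_j$. Then $\alpha\ge1-\Delta_{\min}$ trivially, and $\alpha\ge n\Delta_{\min}/3$ by (18). Therefore, whenever $n>0$,

$$\alpha\ge\max\Big(1-\Delta_{\min},\,\frac{n\Delta_{\min}}3\Big)\ge\frac n{n+3}\ge\frac14 .\tag{19}$$

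Let us now turn to a disordered ensemble. We allow any distribution of disorder inside the sample and let the disorder fade out gradually into the lead:

$$\delta\hat H=\sum_l\sum_{a,b}r_{ab}(x_l)\,\psi_a^\dagger(x_l)\chi_b(x_l)+{\rm H.c.},\qquad x_l\to\infty .\tag{20}$$

The complex amplitudes $r_{ab}(x_l)$ are independent and have bounded probability densities. Their widths may be arbitrarily small and decrease at least exponentially with $x_l$, so that the lead stays ballistic. The distant scatterers serve only to exclude an accidental vanishing of the overlaps in (3) at short distances.

Take a realization whose fixed point has $n>0$. By (3), a small change $\delta r$ at a large $x_l$ produces couplings $v_j\simeq2(2x_l)^{\Delta_j-1}\mathrm{Re}\sum_{ab}\delta r_{ab}C^j_{ab}$ to the operators $\Phi_j$. These $m$ linear functions are independent. Different dimensions are distinguished by their powers of $x_l$, and equal dimensions by the independence of the matrices $C^j$. The $v_j$ thus have a locally bounded joint density.

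Under the linearized renormalization group, $v_j$ grows as $(T_0/T)^{1-\Delta_j}$ below a reference temperature $T_0$. A sample near the fixed point at $T_0$ is still near it at $T$ only if $|v_j|\lesssim(T/T_0)^{1-\Delta_j}$ for every $j$. The probability of this event is

$$\mathcal P(T)\lesssim(T/T_0)^\alpha\le(T/T_0)^{n/(n+3)},\tag{21}$$

up to logarithms produced by marginal couplings. The prefactor depends on the fixed point and on the ensemble. The bound on the exponent depends only on $n$.

To treat all fixed points at once we use the $g$-theorem [12]: a weak relevant perturbation of a boundary fixed point strictly lowers the residual entropy $s$. If a realization has $n>0$, then by (18) some real amplitude $r$ in (20) couples to a relevant operator. Any sufficiently small change of $r$, of either sign, lowers $s$. The realization is therefore a strict local maximum of the function $s(r)$, with all other amplitudes held fixed.

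A function of one variable has at most countably many strict local maxima. Since $r$ has a density, this event has probability zero. There are only countably many amplitudes, so

$$\text{with probability one,}\qquad\chi=S\psi,\quad SS^\dagger=1\qquad\text{at }T=0.\tag{22}$$

The mechanism behind these results is simple. Charge that enters the sample must come out again, whether or not it keeps its phase. The part not accounted for by the elastic amplitude correlates the incoming and outgoing currents. This correlation enhances backscattering, as it does in the Coulomb blockade; that is the content of (12). Equation (17) says that an operator of given dimension has too little energy to disturb arbitrarily many channels. Decoherence in many channels thus requires either many unstable directions or a nearly maximal exponent.

Solvable models provide checks. The island of Ref. [9] with $N\ge3$ open channels has $n=N$ and $2N^2$ Hermitian operators of dimension $1-1/N$. At large $N$ it saturates (12), and the first sum in (18) approaches $2N$. That inequality is therefore optimal to within a factor of two for large $n$. The two-channel Kondo model has $n=4$ and six neutral operators of dimension $1/2$, each with $\sum_bc_{jb}=2$, as follows from its bosonized solution [13]. The two sides of (17) are then $4/\pi^2$ and $1/2$.

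Our conclusion differs from that of Ref. [3]. Zero-point fluctuations of the electric field are fully contained in our model. By (22) they can renormalize the matrix $S$, but they do not decohere electrons in a typical sample. This agrees with Refs. [4,5], and it does not rely on an expansion in the interaction or in the inverse conductance.

The use of $|S|<1$ as a criterion for decoherence is taken from Refs. [7,8]. Imry, Ovadyahu and Schiller [14] argued from detailed balance that decoherence at $T=0$ requires a degenerate environment, which leaves open whether the degeneracy can survive disorder. Boyle Smith and Tong [15] found relevant operators for the explicit family of fermion boundary states that preserve $U(1)^N$. Related evidence of instability exists for interacting boundaries of a free scalar field [16]. Equation (18) applies to every charge-conserving fixed point, with or without an environment. It identifies the unstable directions as those reached by static scatterers, and it bounds their total strength independently of $N$.

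The results have three limitations. First, conformal invariance of the low-energy limit is assumed rather than derived, and (21) and (22) also use the standard renormalization group facts stated above.

Second, (18) and (19) hold in every symmetry class and for any number of leads, but (21) and (22) need the generic disorder (20), which connects all channels. Physically this means spin-orbit scattering and a nonzero magnetic field, however weak. In an ensemble with exact time-reversal or spin-rotation symmetry, some or all of the couplings $v_j$ may be forbidden. There we have shown only that a decohering state cannot survive arbitrarily weak generic breaking of the symmetry.

Third, we take $T\to0$ at fixed sample size, and $T_0$ may be very low. We do not calculate the statistics of $S$, nor explain the plateau seen in long wires [2]. In that temperature range the perturbative theory [4,5] remains the appropriate tool.

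In conclusion, conservation laws and unitarity force every finite conductor that decoheres electrons at a conformal zero-temperature fixed point to be unstable to elastic backscattering. The total exponent of the instability is at least $n/(n+3)$. Generic disorder removes such states, so an intrinsic decoherence rate cannot persist down to $T=0$ in a typical mesoscopic sample.

---

[1] B. L. Altshuler, A. G. Aronov, and D. E. Khmelnitsky, J. Phys. C **15**, 7367 (1982).

[2] P. Mohanty, E. M. Q. Jariwala, and R. A. Webb, Phys. Rev. Lett. **78**, 3366 (1997).

[3] D. S. Golubev and A. D. Zaikin, Phys. Rev. Lett. **81**, 1074 (1998).

[4] I. L. Aleiner, B. L. Altshuler, and M. E. Gershenson, Waves Random Media **9**, 201 (1999).

[5] F. Marquardt, J. von Delft, R. A. Smith, and V. Ambegaokar, arXiv:cond-mat/0510556; J. von Delft, F. Marquardt, R. A. Smith, and V. Ambegaokar, arXiv:cond-mat/0510557.

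[6] I. Affleck and A. W. W. Ludwig, Phys. Rev. B **48**, 7297 (1993).

[7] A. Zawadowski, J. von Delft, and D. C. Ralph, Phys. Rev. Lett. **83**, 2632 (1999).

[8] G. Zaránd, L. Borda, J. von Delft, and N. Andrei, Phys. Rev. Lett. **93**, 107204 (2004); P. Mehta *et al.*, arXiv:cond-mat/0404122.

[9] K. Flensberg, Phys. Rev. B **48**, 11156 (1993); K. A. Matveev, Phys. Rev. B **51**, 1743 (1995).

[10] S. Caron-Huot, JHEP **09** (2017) 078; D. Carmi and S. Caron-Huot, arXiv:1910.12123; M. F. Paulos, arXiv:2012.10454.

[11] D. Pappadopulo, S. Rychkov, J. Espin, and R. Rattazzi, Phys. Rev. D **86**, 105043 (2012); M. Hogervorst and S. Rychkov, Phys. Rev. D **87**, 106004 (2013).

[12] I. Affleck and A. W. W. Ludwig, Phys. Rev. Lett. **67**, 161 (1991); D. Friedan and A. Konechny, Phys. Rev. Lett. **93**, 030402 (2004).

[13] J. M. Maldacena and A. W. W. Ludwig, Nucl. Phys. B **506**, 565 (1997).

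[14] Y. Imry, Z. Ovadyahu, and A. Schiller, arXiv:cond-mat/0312135.

[15] P. Boyle Smith and D. Tong, arXiv:2005.11314.

[16] C. Behan, L. Di Pietro, E. Lauria, and B. C. van Rees, arXiv:2009.03336.
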